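\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hb}{{H^{0,\beta}}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[A short proof of Hartree scattering]{A Short Proof of Modified Scattering for the 3D Hartree Equation in the Full Space and the Robin Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modified scattering theorem of Pausader and Xie for the Coulomb Hartree equation on $\R^3$ and on the half-space with a Robin boundary condition. The weighted norm of the Robin profile is equivalent to the Galilean norm of the solution plus a boundary trace. The weighted estimate therefore follows from the product rule, and a single ordinary differential equation gives both the decay and the asymptotics. In both geometries, the argument covers small data in $H^{0,\beta}$ for every $\beta>\frac12$.
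\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Long-time behavior of small solutions}

Let $X$ be $\R^3$ or $\R^3_+=\{x_1>0\}$, and let $\lambda\in\R$. This paper concerns the Cauchy problem
\begin{equation}\label{eq:Hartree}
i\partial_tu-\Delta u+\lambda Vu=0,\qquad -\Delta V=|u|^2,\qquad u(0)=u_0
\end{equation}
on $X$. When $X=\R^3_+$, a number $q>0$ is fixed, and $u$ and $V$ obey the Robin and Neumann conditions
\begin{equation}\label{eq:BC}
\partial_1u=qu,\qquad \partial_1V=0\qquad\text{on }\{x_1=0\}.
\end{equation}
Pausader and Xie \cite{PX} showed that small solutions scatter after a logarithmic phase correction. Our purpose is to give a simpler proof.

Let $H=-\Delta$ be the usual self-adjoint Laplacian on $L^2(X)$, with domain $H^2(\R^3)$ or $\{v\in H^2(\R^3_+):\partial_1v=qv\text{ on }x_1=0\}$, and put $U(t)=e^{itH}$. The Poisson equation is solved by $\Phi\rho(x)=\int_X\Gamma(x,y)\rho(y)\,dy$, where
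\[
4\pi\Gamma(x,y)=\frac1{|x-y|}\quad\text{on }\R^3,\qquad
4\pi\Gamma(x,y)=\frac1{|x-y|}+\frac1{|x^*-y|}\quad\text{on }\R^3_+,
\]
and $x^*=(-x_1,x_2,x_3)$. As in \cite{PX}, a solution of \eqref{eq:Hartree}--\eqref{eq:BC} is a solution of
\begin{equation}\label{eq:Duhamel}
u(t)=U(t)u_0+i\lambda\int_0^tU(t-s)V(s)u(s)\,ds,\qquad V=\Phi(|u|^2).
\end{equation}
The norm of $\Hb(X)$ is $\|v\|_\Hb=\|\la x\ra^\beta v\|_{L^2(X)}$.

\begin{theorem}\label{thm:main}
Let $\frac12<\beta\le1$ and $0<\eta<\frac\beta2$. There are $\varepsilon_0,C>0$, depending only on $\lambda,\beta,\eta$ and, in the half-space, on $q$, with the following property. If
\[
\varepsilon:=\|u_0\|_{\Hb}\le\varepsilon_0,
\]
then \eqref{eq:Duhamel} has exactly one solution
\begin{equation}\label{eq:class}
u\in C([0,\infty);L^2(X))\cap L^4_{\mathrm{loc}}([0,\infty);L^3(X)).
\end{equation}
There is $h_\infty\in L^2(X)\cap L^3(X)$ such that the solution $\phi_\infty=\Phi(|h_\infty|^2)$ of $-\Delta\phi_\infty=|h_\infty|^2$ (with the Neumann condition in the half-space) lies in $L^{3,\infty}(X)$, and for all $t\ge1$,
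\begin{equation}\label{eq:main}
\Big\|u(x,t)-t^{-\frac32}e^{-i\frac{|x|^2}{4t}}h_\infty(x/t)\,e^{i\lambda\phi_\infty(x/t)\log t}\Big\|_{L^2_x(X)}\le C\varepsilon t^{-\eta}.
\end{equation}
\end{theorem}

\begin{remark}
The statement compares with \cite{PX} as follows.
\begin{itemize}
\item The case $\beta=1$ is their main result, \cite[Theorem 1]{PX}, in both geometries and with the full range $\eta<\frac12$.
\item For $X=\R^3$ we also recover \cite[Theorem 2]{PX}, with $\eta<\frac\beta2$ in place of $\eta<\frac1{10}$. (Weights $\beta>1$ reduce to $\beta=1$.)
\item For $X=\R^3_+$ and $\beta<1$, the theorem gives the extension anticipated in the last remark of \cite{PX}. Its only extra cost is one interpolation.
\end{itemize}
\end{remark}

\subsection{Earlier work}

On $\R^3$, modified wave operators go back to Ginibre and Ozawa \cite{GO}. Small-data modified scattering is due to Hayashi and Naumkin \cite{HN}, and to Hayashi, Naumkin and Ozawa \cite{HNO} for data in $H^s\cap H^{0,s}$ with $s>\frac12$. Nakanishi \cite{Nak} constructed modified wave operators in $H^{0,s}$, $s>\frac12$, and obtained asymptotic completeness for small data. Other proofs appear in \cite{KP,Van,PX}. The method of \cite{PX} has since been applied to more slowly decaying interactions \cite{HX}, and to external potentials and large defocusing data \cite{Xie}. On the half-space, the only proof known to us is that of \cite{PX}.

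We borrow three ideas. The first is the scheme of \cite{HN,HNO}: a weighted norm grows slowly, while a Lebesgue norm of the Fourier profile is controlled by an integrating factor. On $\R^3$, our proof is a pared-down form of that scheme. The second is the method of images for the Robin condition, which dates from Bryan \cite{Bry}; see also \cite{BF}. We use the same extension operator as \cite{PX}, and Lemma \ref{lem:intertwine} reproves their intertwining identity. Third, for the cubic equation on the line with a delta potential, Masaki, Murphy and Segata \cite[Section 3]{MMS} used the distorted Fourier transform to bound the weighted norm of the profile by a Galilean norm and the value at the origin. Lemma \ref{lem:equivalence} is a two-sided relative of their bound.

\subsection{Main ideas and organization}

The Galilean field $G=2t\nabla+ix$ does not respect the Robin condition. In \cite{PX} it is replaced by $U(t)\,ix\,U(-t)$, and the main task is to estimate the commutator of this nonlocal operator with $V$. We avoid that task with two observations.

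\medskip
\noindent{\bf The weighted norm is local.} Uniformly in $t>0$,
\[
\|U(-t)v\|_{H^{0,1}}\simeq\|v\|_{L^2(X)}+\|Gv\|_{L^2(X)}+t\|v\|_{L^2(\partial X)}.
\]
By the product rule, multiplication by $V$ is bounded in the norm on the right, with constant $O(\|V\|_{L^\infty}+\|\nabla V\|_{L^3})$.

\medskip
\noindent{\bf No cancellation is needed.} That constant is $O(\varepsilon^2/t)$ as soon as the rescaled solution is $O(\varepsilon)$ in $L^2\cap L^r$ for some $r>3$. This bound comes from the equation \eqref{eq:dth} for the renormalized profile, which also gives the asymptotics. Since that equation is estimated in Lebesgue norms, the phase is never differentiated in space.

\medskip
As a result, we need no commutator estimate or fractional Leibniz rule, no interaction functional, and no negative Sobolev spaces. We do use the Fourier transform, which \cite{PX} makes a point of avoiding. No result of \cite{PX} is assumed.

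Section \ref{sec:linear} treats the linear flow, and Section \ref{sec:L2} the $L^2$ theory. The weighted estimate is proved in Section \ref{sec:weighted}, and Theorem \ref{thm:main} in Section \ref{sec:scattering}.

\section{The Robin extension and the linear flow}\label{sec:linear}

\subsection{Notation and standard estimates}

We write $x=(x_1,x')$ and $\|\cdot\|_p=\|\cdot\|_{L^p(X)}$. Restriction from $\R^3$ to $X$ is denoted by $R$, the trace on $\partial X$ by $\tr$, and the free group on $\R^3$ by $U_0(t)=e^{-it\Delta}$. Implicit constants depend only on $\lambda,\beta,\eta,q$. Since $\beta>\frac12$, we can fix $r\in(3,6)$ and $\gamma>0$ with
\begin{equation}\label{eq:parameters}
\tfrac32-\tfrac3r<\beta-2\gamma .
\end{equation}
For $\beta=1$, one may take $r=4$ and $\gamma=\frac1{10}$. Set
\[
Y=L^2(X)\cap L^r(X)\subset L^3(X),\qquad M(W)=\|W\|_\infty+\|\nabla W\|_3 .
\]

Besides the Sobolev, trace and Hausdorff--Young inequalities, we quote three classical results.
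\begin{itemize}
\item \emph{Hardy--Littlewood--Sobolev} \cite[Chapter V]{Stein}. On $\R^3$, convolution with $|x|^{-1}$ maps $L^{6/5}$ to $L^6$ and $L^1$ to $L^{3,\infty}$. Convolution with $|x|^{-2}$ maps $L^{3/2}$ to $L^3$.
\item \emph{Strichartz} \cite[Section 2.3]{Caz}. If $2\le p<6$ and $\frac2a+\frac3p=\frac32$, then $\|U_0(t)F\|_{L^a_tL^p_x}\lesssim_p\|F\|_{L^2(\R^3)}$.
\item \emph{Stein--Weiss} \cite{SW}. A linear operator of norm at most $A$ on both $L^2(X)$ and $H^{0,1}(X)$ has norm at most $A$ on $\Hb(X)$.
\end{itemize}

For $x,y\in X$ we have $\Gamma\lesssim|x-y|^{-1}$ and $|\nabla_x\Gamma|\lesssim|x-y|^{-2}$, because $|x^*-y|\ge|x-y|$ in the half-space. Together with H\"older's inequality, this gives
\begin{equation}\label{eq:Coulomb}
\|\Phi(vw)\|_6\lesssim\|v\|_2\|w\|_3,\qquad M\big(\Phi(vw)\big)\lesssim\|v\|_Y\|w\|_Y .
\end{equation}
For the $L^\infty$ part of the second bound, split $|x|^{-1}$ at $|x|=1$. The outer piece is bounded, and the inner piece is in $L^{(r/2)'}$ since $r>3$.

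\subsection{The extension operator}

If $X=\R^3$, let $E$ be the identity. If $X=\R^3_+$, define
\[
Kv(x)=\int_0^{x_1}e^{-q(x_1-s)}v(s,x')\,ds,\qquad B=1-2qK,\qquad
Ev(x)=\begin{cases}v(x),&x_1>0,\\ (Bv)(x^*),&x_1<0.\end{cases}
\]
Young's inequality in $x_1$, applied with the kernels $e^{-qs}$ and $\la s\ra e^{-qs}$ on $s>0$, shows that $K$, $B$ and $E$ are bounded in the $L^2$, $\Hb$ and $H^{0,1}$ norms. Also, $RE$ is the identity.

The operator $B$ commutes with $x_j$ and $\partial_j$ for $j=2,3$. If $v$ is in $H^1$ on bounded subsets of $\R^3_+$, then so is $Bv$, and
\begin{equation}\label{eq:B}
\tr Bv=\tr v,\qquad \partial_1Bv=B\partial_1v-2qe^{-qx_1}\tr v,\qquad x_1Bv=B(x_1v)-2qK^2v .
\end{equation}
The second identity follows by differentiating $Kv=\int_0^{x_1}e^{-qs}v(x_1-s,x')\,ds$. The third holds because $K^2$ has kernel $(x_1-s)e^{-q(x_1-s)}$.

\begin{lemma}\label{lem:intertwine}
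For all $t\in\R$, we have $EU(t)=U_0(t)E$ on $L^2(X)$. In particular, $U(t)=RU_0(t)E$.
\end{lemma}

\begin{proof}
Let $X=\R^3_+$ and let $v$ be in the domain of $H$, so that $\tr\partial_1v=q\tr v$. By \eqref{eq:B}, $Bv\in H^2(\R^3_+)$ and
\[
\tr\partial_1Bv=-\tr\partial_1v,\qquad
\partial_1^2Bv=B\partial_1^2v-2qe^{-qx_1}\tr(\partial_1v-qv)=B\partial_1^2v .
\]
Thus neither $Ev$ nor $\partial_1Ev$ jumps across $x_1=0$. It follows that $Ev\in H^2(\R^3)$ and $-\Delta Ev=EHv$. Applying this to $U(t)v$ shows that $U_0(-t)EU(t)v$ has zero time derivative. The lemma follows by density.
\end{proof}

\subsection{Linear asymptotics}

For $t>0$, consider the unitary maps
\[
\Lambda_tv(y)=t^{\frac32}e^{it|y|^2/4}v(ty),\qquad \F F(y)=(-4\pi i)^{-\frac32}\int_{\R^3}e^{ix\cdot y/2}F(x)\,dx,
\]
the first on $L^2(X)$ or $L^2(\R^3)$ and the second on $L^2(\R^3)$. The formula for the free kernel reads
\begin{equation}\label{eq:free}
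\Lambda_tU_0(t)F=\F\big(e^{-i|x|^2/4t}F\big).
\end{equation}
In view of Lemma \ref{lem:intertwine}, we set
\[
P_t:=\Lambda_tU(t)=R\F e^{-i|x|^2/4t}E,\qquad P_\infty:=R\F E .
\]

\begin{lemma}\label{lem:linear}
Let $f\in\Hb(X)$. The map $t\mapsto P_tf$ is continuous from $[1,\infty]$ to $Y$, and $\|P_tf\|_Y\lesssim\|f\|_\Hb$. Moreover, for $t\ge1$,
\[
\|(P_t-P_\infty)f\|_Y\lesssim t^{-\gamma}\|f\|_\Hb,\qquad \|(P_t-P_\infty)f\|_2\lesssim t^{-\frac\beta2}\|f\|_\Hb .
\]
\end{lemma}

\begin{proof}
The Hausdorff--Young and H\"older inequalities, with \eqref{eq:parameters}, give
\[
\|R\F F\|_Y\lesssim\|F\|_{L^2(\R^3)}+\|F\|_{L^{r'}(\R^3)}\lesssim\|\la x\ra^{\beta-2\gamma}F\|_{L^2(\R^3)} .
\]
This proves the uniform bound and, by dominated convergence, the continuity. Next take $F=(e^{-i|x|^2/4t}-1)Ef$, and note that $|e^{-i|x|^2/4t}-1|\lesssim t^{-a}|x|^{2a}$ for $0\le a\le1$. The choice $a=\gamma$ gives the bound in $Y$. The choice $a=\frac\beta2$ and Plancherel's theorem give the bound in $L^2$.
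\end{proof}

\section{Strichartz estimates and well-posedness in \texorpdfstring{$L^2$}{L2}}\label{sec:L2}

Since $U(t)=RU_0(t)E$, the Strichartz estimate holds for $U(t)$. By Minkowski's inequality, for the same pairs $(a,p)$,
\begin{equation}\label{eq:Strichartz}
\Big\|U(t)v+\int_0^tU(t-s)N(s)\,ds\Big\|_{L^a([0,T];L^p)}\lesssim_p\|v\|_2+\|N\|_{L^1([0,T];L^2)} .
\end{equation}
The next result is the standard consequence, in the manner of \cite{Tsu}.

\begin{proposition}\label{prop:L2}
For every $u_0\in L^2(X)$, equation \eqref{eq:Duhamel} has a unique solution in the class \eqref{eq:class}, and $u\in L^2_{\mathrm{loc}}([0,\infty);Y)$. If $\|u_0\|_2$ is small enough, then $\|u\|_{L^2([0,1];Y)}\lesssim\|u_0\|_2$.
\end{proposition}

\begin{proof}
Let $S_T=C([0,T];L^2)\cap L^4([0,T];L^3)$. By \eqref{eq:Coulomb}, $\|\Phi(v_1\bar v_2)v_3\|_2\lesssim\|v_1\|_2\|v_2\|_3\|v_3\|_3$. Hence
\[
\|\Phi(v_1\bar v_2)v_3\|_{L^1([0,T];L^2)}\lesssim T^{\frac12}\|v_1\|_{S_T}\|v_2\|_{S_T}\|v_3\|_{S_T}.
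\]
By \eqref{eq:Strichartz} with $p=2,3$, the right side of \eqref{eq:Duhamel} is a contraction on a ball of radius $C\|u_0\|_2$ in $S_T$ whenever $T^{1/2}\|u_0\|_2^2$ is small. The same estimate, used on short intervals, shows that any two solutions in $S_T$ agree.

The profile $f(t)=U(-t)u(t)$ is absolutely continuous in $L^2$, with
\begin{equation}\label{eq:profile}
\partial_tf=i\lambda\,U(-t)V(t)U(t)f,\qquad f(0)=u_0 .
\end{equation}
As $V$ is real, $\|u(t)\|_2=\|f(t)\|_2$ is constant, so the solution is global. The remaining claims follow from \eqref{eq:Strichartz} with $p=r$, for which $a>2$, since $T=1$ is allowed for small data.
\end{proof}

\section{The weighted norm and its growth}\label{sec:weighted}

\subsection{An equivalent local norm}

For $t>0$, let
\[
G=2t\nabla+ix=2t\,e^{-i|x|^2/4t}\,\nabla\,e^{i|x|^2/4t}.
\]
If $v$ and $Gv$ are in $L^2(X)$, then $e^{i|x|^2/4t}v\in H^1(X)$. So $v$ has a trace in $L^2(\partial X)$, and Sobolev's inequality gives
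\begin{equation}\label{eq:Sobolev}
t\|v\|_6\lesssim\|Gv\|_2 .
\end{equation}
For such $v$, define
\[
\mathcal N_t(v)=\|v\|_2+\|Gv\|_2+t\|\tr v\|_{L^2(\partial X)},
\]
where the last term is omitted if $X=\R^3$.

\begin{lemma}\label{lem:equivalence}
Let $t>0$ and $v\in L^2(X)$. Then $U(-t)v\in H^{0,1}(X)$ if and only if $Gv\in L^2(X)$. In that case
\[
\|U(-t)v\|_{H^{0,1}}\simeq\mathcal N_t(v),
\]
with constants independent of $t$.
\end{lemma}

\begin{proof}
Since $\Lambda_tG=2\nabla\Lambda_t$, formula \eqref{eq:free} and Plancherel's theorem give $\|GU_0(t)F\|_{L^2(\R^3)}=\|xF\|_{L^2(\R^3)}$. Apply this to $F=EU(-t)v$, for which $U_0(t)F=Ev$ by Lemma \ref{lem:intertwine}. Because $E$ is a bounded extension on $L^2$ and $H^{0,1}$, we obtain
\begin{equation}\label{eq:GE}
\|U(-t)v\|_{H^{0,1}}\simeq\|v\|_2+\|GEv\|_{L^2(\R^3)},
\end{equation}
where both sides may be infinite. This settles the case $X=\R^3$. It also shows that $U(-t)v\in H^{0,1}$ forces $Gv\in L^2(X)$.

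Now let $X=\R^3_+$ and $Gv\in L^2(X)$. By \eqref{eq:B}, $Ev$ does not jump across $x_1=0$. Reflection changes only the sign of $G_1$, so
\[
\|GEv\|_{L^2(\R^3)}^2=\|Gv\|_2^2+\|GBv\|_2^2 .
\]
We have $G_jBv=BG_jv$ for $j=2,3$, while \eqref{eq:B} gives
\[
G_1Bv=BG_1v-2iqK^2v-4qt\,e^{-qx_1}\tr v .
\]
The first two terms on the right are $O(\|Gv\|_2+\|v\|_2)$ in $L^2(X)$. The third has norm exactly $\sqrt{8q}\,t\|\tr v\|_{L^2(\partial X)}$. The triangle inequality, used in both directions, shows that the right side of \eqref{eq:GE} is comparable to $\mathcal N_t(v)$.
\end{proof}

\subsection{Multiplication by the potential}

\begin{proposition}\label{prop:multiplier}
If $M(W)<\infty$, then for all $t>0$,
\[
\|U(-t)WU(t)f\|_\Hb\lesssim M(W)\|f\|_\Hb .
\]
\end{proposition}

\begin{proof}
Let $f\in H^{0,1}$ and $v=U(t)f$. The product rule and \eqref{eq:Sobolev} give
\[
\|G(Wv)\|_2=\|WGv+2t\,v\nabla W\|_2\lesssim M(W)\|Gv\|_2 .
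\]
We also have $|\tr(Wv)|\le\|W\|_\infty|\tr v|$, because traces are limits along almost every normal line. Thus $\mathcal N_t(Wv)\lesssim M(W)\mathcal N_t(v)$. By Lemma \ref{lem:equivalence}, this is the claim for $\beta=1$. On $L^2$ the operator has norm $\|W\|_\infty$, and Stein--Weiss interpolation covers $\beta<1$.
\end{proof}

\begin{corollary}\label{cor:growth}
Let $u_0\in\Hb$, let $u$ be given by Proposition \ref{prop:L2}, and put $m(t)=M(V(t))$. Then $f(t)=U(-t)u(t)$ is locally absolutely continuous on $[0,\infty)$ with values in $\Hb$, and
\begin{equation}\label{eq:growth}
\|\partial_tf\|_\Hb\lesssim m(t)\|f\|_\Hb,\qquad \|f(t)\|_\Hb\le\|u_0\|_\Hb\exp\Big(C\int_0^tm(s)\,ds\Big).
\end{equation}
If $\|u_0\|_2$ is small enough, then $\int_0^1m\lesssim\|u_0\|_2^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:Coulomb}, $m\lesssim\|u\|_Y^2$. Proposition \ref{prop:L2} then shows that $m$ is locally integrable and gives the last claim. Regard \eqref{eq:profile} as a linear equation with $V$ given. By Proposition \ref{prop:multiplier}, its coefficient has norm $O(m(t))$ on both $L^2$ and $\Hb$. Picard iteration therefore converges in $C([0,T];\Hb)$ for every $T$, and uniqueness in $C([0,T];L^2)$ identifies the limit with $f$. The bounds \eqref{eq:growth} follow from the equation and Gr\"onwall's inequality.
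\end{proof}

\section{Modified scattering}\label{sec:scattering}

From now on, $0<\varepsilon=\|u_0\|_\Hb\le\varepsilon_0$ and $t\ge1$, and $u,f,m$ are as in Corollary \ref{cor:growth}.

\subsection{The profile equation and the bootstrap}

Define
\[
g=\Lambda_tu=P_tf,\qquad \phi=\Phi(|g|^2),\qquad \theta(t)=\int_1^t\phi(s)\,\frac{ds}s,\qquad h=e^{-i\lambda\theta}P_\infty f .
\]
By Lemma \ref{lem:linear}, Corollary \ref{cor:growth} and \eqref{eq:Coulomb}, $g$ is continuous in $Y$, the real function $\theta$ is $C^1$ in $L^\infty$, and $h$ is locally absolutely continuous in $Y$.

The kernel $\Gamma$ is homogeneous of degree $-1$, so $V(ty,t)=t^{-1}\phi(y,t)$. As $M$ is invariant under dilations, \eqref{eq:Coulomb} yields
\begin{equation}\label{eq:m}
t^{-1}\|\phi(t)\|_\infty\le m(t)=t^{-1}M(\phi(t))\lesssim t^{-1}\|g(t)\|_Y^2 .
\end{equation}
Applying $P_t$ to \eqref{eq:profile} gives $P_t\partial_tf=i\lambda\Lambda_t(Vu)=i\lambda t^{-1}\phi\,P_tf$. Consequently,
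\begin{equation}\label{eq:dth}
e^{i\lambda\theta}\partial_th=(P_t-P_\infty)(-\partial_tf)+i\lambda t^{-1}\phi\,(P_t-P_\infty)f .
\end{equation}
We also have $g-e^{i\lambda\theta}h=(P_t-P_\infty)f$. Lemma \ref{lem:linear}, \eqref{eq:growth} and \eqref{eq:m} now give
\begin{align}
\|\partial_th\|_Y&\lesssim t^{-\gamma}m(t)\|f\|_\Hb,&\|g-e^{i\lambda\theta}h\|_Y&\lesssim t^{-\gamma}\|f\|_\Hb,\label{eq:errY}\\
\|\partial_th\|_2&\lesssim t^{-\frac\beta2}m(t)\|f\|_\Hb,&\|g-e^{i\lambda\theta}h\|_2&\lesssim t^{-\frac\beta2}\|f\|_\Hb.\label{eq:err2}
\end{align}

\begin{proposition}\label{prop:bootstrap}
Let $\delta=\min\{\frac\gamma2,\frac\beta2-\eta\}$. If $\varepsilon_0$ is small enough, then for all $t\ge1$,
\[
\|g(t)\|_Y\lesssim\varepsilon,\qquad m(t)\lesssim\varepsilon^2t^{-1},\qquad \|f(t)\|_\Hb\lesssim\varepsilon t^\delta .
\]
\end{proposition}

\begin{proof}
Corollary \ref{cor:growth} and Lemma \ref{lem:linear} give $\|g(1)\|_Y+\|h(1)\|_Y\lesssim\varepsilon$. Suppose that $\|g\|_Y\le\varepsilon^{1/2}$ on an interval $[1,T]$. On this interval, $m(t)\lesssim\varepsilon/t$ by \eqref{eq:m}. Hence $\|f(t)\|_\Hb\lesssim\varepsilon t^{C\varepsilon}\le\varepsilon t^\delta$ by \eqref{eq:growth}, if $\varepsilon_0$ is small. Then \eqref{eq:errY} gives
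\[
\|g(t)\|_Y\lesssim\|h(1)\|_Y+\varepsilon^2\int_1^\infty s^{-1-\gamma+\delta}\,ds+\varepsilon t^{-\gamma+\delta}\lesssim\varepsilon ,
\]
with a constant independent of $T$. For small $\varepsilon_0$, this strictly improves the assumed bound. By continuity, the estimates hold for all $t\ge1$, and the bound on $m$ follows from \eqref{eq:m}.
\end{proof}

\subsection{Identification of the phase}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness were shown in Proposition \ref{prop:L2}. By Proposition \ref{prop:bootstrap} and \eqref{eq:errY}, $\|\partial_th\|_Y\lesssim\varepsilon^3t^{-1-\gamma/2}$. So $h(t)$ converges in $Y$ to a limit $h_*$ with $\|h_*\|_Y\lesssim\varepsilon$. By \eqref{eq:err2}, $\|\partial_th\|_2\lesssim\varepsilon^3t^{-1-\eta}$ and $\|g-e^{i\lambda\theta}h\|_2\lesssim\varepsilon t^{-\eta}$. Therefore
\begin{equation}\label{eq:almost}
\|g(t)-e^{i\lambda\theta(t)}h_*\|_2\lesssim\varepsilon t^{-\eta}.
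\end{equation}

Put $\phi_\infty=\Phi(|h_*|^2)$, which is in $L^{3,\infty}$ because $|h_*|^2\in L^1$. By \eqref{eq:Coulomb} and \eqref{eq:almost},
\[
\|\phi(t)-\phi_\infty\|_6\lesssim\big\||g(t)|-|h_*|\big\|_2\,\big(\|g(t)\|_3+\|h_*\|_3\big)\lesssim\varepsilon^2t^{-\eta}.
\]
Hence $\ell=\int_1^\infty(\phi(s)-\phi_\infty)\frac{ds}s$ converges in $L^6$ to a real function, and
\[
\|\theta(t)-\phi_\infty\log t-\ell\|_6\lesssim\varepsilon^2t^{-\eta}.
\]
Set $h_\infty=e^{i\lambda\ell}h_*\in Y$. Then $\phi_\infty=\Phi(|h_\infty|^2)$, and H\"older's inequality gives
\[
\|e^{i\lambda\theta(t)}h_*-e^{i\lambda\phi_\infty\log t}h_\infty\|_2\le|\lambda|\,\|\theta(t)-\phi_\infty\log t-\ell\|_6\,\|h_*\|_3\lesssim\varepsilon^3t^{-\eta}.
\]
Combined with \eqref{eq:almost}, this shows that $\|\Lambda_tu(t)-e^{i\lambda\phi_\infty\log t}h_\infty\|_2\lesssim\varepsilon t^{-\eta}$. Since $\Lambda_t$ is unitary, this is \eqref{eq:main}.
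\end{proof}

\end{document}
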